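\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\MOP}{\mathsf{MOP}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\hgt}{\mathrm{ht}}
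\newcommand{\res}{{\restriction}}

\begin{document}

\title[Baire function spaces over normal locally compact spaces]{On Baire function spaces $C_k(X)$ over normal locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54C35, 54A35; Secondary 54E52, 54D20, 54D45, 03E57}

\keywords{Function space, compact-open topology, Moving Off Property, Baire, Choquet, paracompact, coherent Souslin tree}

\begin{abstract}
We prove that the following statement is consistent relative to a supercompact cardinal: for a normal locally compact space $X$, the function space $C_k(X)$ is Baire if and only if $X$ is paracompact. This answers in the negative a question of Gruenhage and Ma, who asked for a $\ZFC$ example of a normal locally compact non-paracompact space with the Moving Off Property. The main tool is a dichotomy for $\alpha_2$-ideals on stationary sets. It implies the $P$-ideal dichotomy, and it holds after forcing with a coherent Souslin tree $S$ over a model of $\PFA^+(S)$.
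\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

The motivation for this paper is the problem of describing the Baire property of the function space $C_k(X)$ by classical properties of $X$. All spaces are Tychonoff, and $C_k(X)$ denotes the set of continuous functions $X\to\IR$ with the compact-open topology.

A space is {\em Baire} if its non-empty open subsets are not meager. It is {\em Choquet} (or {\em weakly $\alpha$-favorable}) if the player Non-Empty has a winning strategy in the Banach--Mazur game on it. Choquet spaces are Baire. An indexed family $(F_i)_{i\in I}$ of subsets of a space $X$ is
\begin{itemize}
\item {\em discrete} (resp. {\em locally finite}) if every point has a neighborhood that meets $F_i$ for at most one (resp. finitely many) $i\in I$;
\item {\em strongly discrete} if there is a discrete family $(O_i)_{i\in I}$ of open sets with $F_i\subset O_i$;
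\item {\em moving off} if the sets $F_i$ are non-empty and compact, and every compact subset of $X$ misses one of them.
\end{itemize}
The space $X$ has the {\em Moving Off Property} ($\MOP$) if every moving off family in $X$ has an infinite strongly discrete subfamily. We say that $X$ is a {\em $q$-space} if every point has neighborhoods $U_n$, $n\in\w$, such that any sequence of points $x_n\in U_n$ accumulates in $X$. Locally compact spaces and first-countable spaces are $q$-spaces.

Gruenhage and Ma \cite{GMa} proved that $\MOP$ is necessary for $C_k(X)$ to be Baire, and that it is sufficient if $X$ is a $q$-space. Banakh and Wang \cite{BW} proved the sufficiency for stratifiable scattered spaces of finite scattered height, and characterized the Choquet property of $C_k(X)$ in the same class. A related criterion for $k_\IR$-spaces is given in \cite{GOR}.

For locally compact $X$, the Choquet property has a classical description: by a theorem of Ma \cite{Ma}, $C_k(X)$ is Choquet if and only if $X$ is paracompact. The Baire property is strictly weaker, since ladder system spaces over stationary subsets of $\w_1$ have $\MOP$ \cite{GMa}. However, the normality of these spaces depends on set theory. This leads to the following problem of Gruenhage and Ma \cite{GMa}, which Tall \cite[Problem 1]{Tall} calls the most interesting open question in the area.

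\begin{problem}\label{prob:GMa} Is there in $\ZFC$ a normal locally compact space which has $\MOP$ and is not paracompact?
\end{problem}

Such spaces exist under $\mathsf{MA}_{\w_1}$ \cite{Ma,GMa}, and every Souslin tree with its tree topology is another example, see \cite[\S3]{Tall}. In the opposite direction, Tall \cite[\S4]{Tall} showed (see also \cite{DT}) that in a suitable model of $\PFA(S)[S]$ a normal locally compact space $X$ with $\MOP$ is paracompact, provided $X$ is countably tight and one of the following conditions holds:
\begin{itemize}
\item $X$ is hereditarily normal;
\item $X$ has Lindel\"of number at most $\w_1$;
\item countable subsets of $X$ have Lindel\"of closures.
\end{itemize}
These results leave the problem open even for separable first-countable spaces.

Our main theorem removes all these additional assumptions. Its hypothesis $\PFA^+(S)[S]$ is recalled in Section~\ref{s:S} and is consistent relative to a supercompact cardinal.

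\begin{theorem}\label{t:main} Assume $\PFA^+(S)[S]$. For a normal $q$-space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $C_k(X)$ is Baire;
\item[\textup{(2)}] $X$ has $\MOP$;
\item[\textup{(3)}] $X$ is locally compact and paracompact;
\item[\textup{(4)}] $C_k(X)$ is homeomorphic to a product of completely metrizable spaces;
\item[\textup{(5)}] $C_k(X)$ is Choquet.
\end{enumerate}
\end{theorem}

Together with the examples mentioned above, this theorem settles Problem~\ref{prob:GMa}.

\begin{corollary}\label{c:main} If the existence of a supercompact cardinal is consistent, then the statement ``every normal locally compact space with $\MOP$ is paracompact'' is independent of $\ZFC$.
\end{corollary}

Some large cardinal assumption is needed here. As noted by Dow and Tall \cite{DT}, a space of Good \cite{Good} is a counterexample unless there is an inner model with a measurable cardinal.

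We derive Theorem~\ref{t:main} from a combinatorial principle. Let $[Z]^{\le\w}$ denote the family of countable subsets of a set $Z$. By an {\em ideal} on a set $\Gamma$ we mean a family $\I\subset[\Gamma]^{\le\w}$ that contains all finite sets and is closed under subsets and finite unions. We say that
\begin{itemize}
\item $\I$ is an {\em $\alpha_2$-ideal} if for any infinite sets $A_n\in\I$, $n\in\w$, there is $D\in\I$ such that all the sets $D\cap A_n$ are infinite (this is Arhangel'ski\u\i's property $\alpha_2$, stated for ideals);
\item a set $Y\subset\Gamma$ is {\em orthogonal} to $\I$ if no infinite subset of $Y$ belongs to $\I$;
\item a family $\E\subset[Z]^{\le\w}$ is {\em stationary} if for every function $F:[Z]^{<\w}\to[Z]^{\le\w}$ some $a\in\E$ is {\em $F$-closed}, i.e., $F(e)\subset a$ for all finite $e\subset a$;
\item $(a_\xi)_{\xi<\w_1}$ is a {\em continuous chain} if $a_\eta\subset a_\xi$ for $\eta<\xi$, and $a_\xi=\bigcup_{\eta<\xi}a_\eta$ for limit $\xi$.
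\end{itemize}

\begin{definition} The {\em Stationary Dichotomy} ($\SD$) is the following statement. For every uncountable set $Z$, stationary family $\E\subset[Z]^{\le\w}$ and $\alpha_2$-ideal $\I$ on $\E$, at least one of two conditions holds:
\begin{enumerate}
\item[(i)] some stationary subfamily of $\E$ is orthogonal to $\I$;
\item[(ii)] there are a continuous chain $(a_\xi)_{\xi<\w_1}$ in $[Z]^{\le\w}$ and a stationary set $E\subset\w_1$ such that $a_\xi$, $\xi\in E$, are pairwise distinct elements of $\E$ and every countable subset of $\{a_\xi:\xi\in E\}$ belongs to $\I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:SD} $\PFA^+(S)[S]$ implies $\SD$.
\end{theorem}

The closest earlier principle is the $P$-ideal dichotomy of Abraham and Todor\v cevi\'c \cite{AT,To1}. Todor\v cevi\'c \cite{To2} proved it from $\PFA(S)[S]$, and Eisworth and Nyikos \cite{EN} applied it to locally compact spaces. We use Todor\v cevi\'c's method of models as side conditions, and his way of exploiting the coherence of $S$. The plan of separating boundary points and then pressing down goes back to Balogh, see \cite{Bal}.

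Two observations allow us to go further. First, the side conditions work for $\alpha_2$-ideals, and $\MOP$ yields $\alpha_2$-ideals with no restriction on the Lindel\"of number. Second, $\MOP$ yields such ideals for families of compact sets, and not only for families of points. So we can force a discrete family of compact $G_\delta$-sets directly, and no assumption on tightness is needed.

The principle $\SD$ also has consequences for spaces that are not assumed to be normal.

\begin{theorem}\label{t:more} Assume $\SD$.
\begin{enumerate}
\item[\textup{(1)}] A locally compact space $X$ is paracompact if and only if
\begin{enumerate}
\item[\textup{(a)}] every discrete family of $\w_1$ singletons in $X$ is strongly discrete, and
\item[\textup{(b)}] for any sets $A_n\subset X$, $n\in\w$, with non-compact closures, some sequence of points $x_n\in A_n$ has no accumulation point in $X$.
\end{enumerate}
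\item[\textup{(2)}] If $X$ is a $k$-space without uncountable closed discrete subsets and $C_k(X)$ is Baire, then $X$ is $\sigma$-compact.
\end{enumerate}
\end{theorem}

In Section~\ref{s:MOP} we obtain $\alpha_2$-ideals from $\MOP$. In Section~\ref{s:para} we use $\SD$ to find, in a non-paracompact locally compact space with $\MOP$, a discrete family of compact $G_\delta$-sets with no strongly discrete stationary subfamily. In Section~\ref{s:S} we show that normal spaces in Souslin extensions contain no such families. Theorem~\ref{t:SD} is proved in Section~\ref{s:SD}, and Theorems~\ref{t:main} and \ref{t:more} in Section~\ref{s:final}. For standard facts on stationary sets, elementary submodels and proper forcing we refer to \cite{Jech}.

\section{Moving off families and $\alpha_2$-ideals}\label{s:MOP}

In this section we isolate the consequence of $\MOP$ that will be used later.

\begin{definition} A family $\C$ of non-empty compact subsets of a space $X$ is {\em diagonalizable} if for any moving off families $\F_n\subset\C$, $n\in\w$, there is a locally finite sequence $(F_n)_{n\in\w}\in\prod_{n\in\w}\F_n$.
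\end{definition}

Subfamilies of diagonalizable families are diagonalizable. Condition (b) of Theorem~\ref{t:more} says exactly that the family of singletons is diagonalizable. The next two lemmas are known from \cite{GMa} (cf. also \cite[Lemma 2.3]{BW}). We include their short proofs.

\begin{lemma}\label{l:diag} If $X$ has $\MOP$, then the family of all non-empty compact subsets of $X$ is diagonalizable.
\end{lemma}

\begin{proof} Let $\F_n$, $n\in\w$, be moving off families. By $\MOP$, there is a discrete sequence $(C_n)_{n\in\w}$ of members of $\F_0$. A compact set meets only finitely many $C_n$. Hence the sets
$$C_n\cup F_0\cup\dots\cup F_n,\quad\mbox{where $n\in\w$ and $F_i\in\F_i$ for $i\le n$},$$
form a moving off family. Choose a discrete sequence $(L_k)_{k\in\w}$ in this family, and let $n_k$ be the number $n$ in a representation of $L_k$. The sets $L_k$ are disjoint, so the numbers $n_k$ are distinct. After passing to a subsequence, we have $n_k\ge k$. Then each $L_k$ contains some $F_k\in\F_k$, and the sequence $(F_k)_{k\in\w}$ is discrete.
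\end{proof}

\begin{lemma}\label{l:q} Every $q$-space with $\MOP$ is locally compact.
\end{lemma}

\begin{proof} Let $U_n$, $n\in\w$, be the neighborhoods of a point given by the definition of a $q$-space. If no $U_n$ has compact closure, then each family $\{\{x\}:x\in U_n\}$ is moving off. Lemma~\ref{l:diag} then gives a sequence $x_n\in U_n$ without accumulation points, which is impossible.
\end{proof}

\begin{lemma}\label{l:ideal} Let $(K_\gamma)_{\gamma\in\Gamma}$ be an indexed family of members of a diagonalizable family, and let
$$\I=\{A\in[\Gamma]^{\le\w}:(K_\gamma)_{\gamma\in A}\mbox{ is locally finite}\}.$$
Then $\I$ is an $\alpha_2$-ideal. If $Y\subset\Gamma$ and $(K_\gamma)_{\gamma\in Y}$ is moving off, then $Y$ is not orthogonal to $\I$.
\end{lemma}

\begin{proof} Clearly, $\I$ is an ideal. Let $Y_n\subset\Gamma$, $n\in\w$, be sets for which the families $(K_\gamma)_{\gamma\in Y_n}$ are moving off. Fix a function $\nu:\w\to\w$ taking every value infinitely often. Choose $\gamma_k\in Y_{\nu(k)}$ so that $(K_{\gamma_k})_{k\in\w}$ is locally finite. Since the sets $K_\gamma$ are non-empty, the map $k\mapsto\gamma_k$ is finite-to-one. So the set $D=\{\gamma_k:k\in\w\}\in\I$ has infinite intersection with every $Y_n$.

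This proves the second assertion. It also proves the first one, because $(K_\gamma)_{\gamma\in A}$ is moving off for every infinite $A\in\I$.
\end{proof}

\section{Discrete families in non-paracompact spaces}\label{s:para}

First we express the failure of paracompactness by a stationary family.

\begin{lemma}\label{l:stat} Let $\U$ be a cover of a space $X$ by open sets with compact closures. If $X$ is not paracompact, then $\U$ is uncountable and the family
$$\E=\big\{a\in[\U]^{\le\w}:\textstyle\bigcup a\mbox{ is not closed in }X\big\}$$
is stationary.
\end{lemma}

\begin{proof} The cover $\U$ is uncountable because $\sigma$-compact spaces are paracompact. Suppose that $\E$ is not stationary. Then there is a function $F:[\U]^{<\w}\to[\U]^{\le\w}$ such that $\bigcup a$ is closed for every countable $F$-closed $a\subset\U$.

We claim that $\bigcup\V$ is closed for every $F$-closed $\V\subset\U$. Since $X$ is locally compact, it suffices to find, for each compact $K\subset X$, a countable $F$-closed $a\subset\V$ with $K\cap\bigcup a=K\cap\bigcup\V$. If there is no such $a$, we can choose countable $F$-closed sets $a_0\subset a_1\subset\dots\subset\V$ such that the sets $K\cap\bigcup a_n$ strictly increase. The union $a=\bigcup_{n\in\w}a_n$ is $F$-closed, so $K\cap\bigcup a$ is compact. But a compact space is not the union of a strictly increasing sequence of open sets. This proves the claim.

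Now we show by induction on $|\V|$ that $\bigcup\V$ is paracompact for every $F$-closed $\V\subset\U$. If $\V$ is countable, then $\bigcup\V=\bigcup_{U\in\V}\overline U$ is $\sigma$-compact. Otherwise $\V$ is the union of an increasing sequence $(\V_\xi)_{\xi<|\V|}$ of $F$-closed sets of smaller cardinality, continuous at limit ordinals. The sets $X_\xi=\bigcup\V_\xi$ are clopen by the claim and paracompact by the inductive assumption. So $\bigcup\V$ is the topological sum of the paracompact spaces $X_0$ and $X_{\xi+1}\setminus X_\xi$, $\xi<|\V|$. For $\V=\U$ we obtain a contradiction.
\end{proof}

Let us call a discrete family $(K_\xi)_{\xi\in E}$ {\em inseparable} if $E$ is a stationary subset of $\w_1$ and there is no stationary $E'\subset E$ for which $(K_\xi)_{\xi\in E'}$ is strongly discrete.

\begin{proposition}\label{p:insep} Assume $\SD$, and let $X$ be a locally compact space which is not paracompact.
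\begin{enumerate}
\item[\textup{(1)}] If $X$ has $\MOP$, then $X$ contains an inseparable family of compact $G_\delta$-sets.
\item[\textup{(2)}] If the family of singletons of $X$ is diagonalizable, then $X$ contains an inseparable family of singletons.
\end{enumerate}
\end{proposition}

\begin{proof} Let $\U$ be the cover of $X$ by all cozero sets with compact closures, and let $\E$ be the stationary family from Lemma~\ref{l:stat}. For $a\in\E$ choose a point $x_a\in\overline{\bigcup a}\setminus\bigcup a$. In case (2) put $K_a=\{x_a\}$. In case (1) let $K_a$ be the intersection of the zero-set $X\setminus\bigcup a$ with a compact zero-set containing $x_a$; this is a compact $G_\delta$-set. In both cases $x_a\in K_a\subset X\setminus\bigcup a$.

Let $\I$ consist of the countable sets $A\subset\E$ such that $(K_a)_{a\in A}$ is locally finite. By Lemmas~\ref{l:diag} and \ref{l:ideal}, $\I$ is an $\alpha_2$-ideal. If $\E'\subset\E$ is stationary and $K\subset X$ is compact, then some $a\in\E'$ contains a finite subfamily of $\U$ covering $K$, and then $K_a\cap K=\emptyset$. So $(K_a)_{a\in\E'}$ is moving off, and $\E'$ is not orthogonal to $\I$ by Lemma~\ref{l:ideal}.

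Therefore $\SD$ provides a chain $(a_\xi)_{\xi<\w_1}$ and a stationary set $E$ as in (ii). Write $K_\xi=K_{a_\xi}$ for $\xi\in E$. Every countable subfamily of $(K_\xi)_{\xi\in E}$ is locally finite, so each compact set meets only finitely many $K_\xi$. By local compactness, the whole family is locally finite. Also, the set $e_\eta=\{\xi\in E:K_\xi\cap K_\eta\ne\emptyset\}$ is finite for each $\eta\in E$. Replace $E$ by its intersection with the club of limit ordinals $\xi$ such that $e_\eta\subset\xi$ for all $\eta\in E\cap\xi$. Then $(K_\xi)_{\xi\in E}$ is a disjoint locally finite family of closed sets, and hence is discrete.

Let $E'\subset E$ be stationary, and let $O_\xi\supset K_\xi$, $\xi\in E'$, be open sets. Since $x_{a_\xi}\in O_\xi$, the set $O_\xi$ meets some $U_\xi\in a_\xi$. By the continuity of the chain, $U_\xi\in a_\eta$ for some $\eta<\xi$. Fodor's Lemma and the countability of the sets $a_\eta$ give $U\in\U$ such that $U_\xi=U$ for uncountably many $\xi\in E'$. The compact set $\overline U$ meets uncountably many $O_\xi$, so $(O_\xi)_{\xi\in E'}$ is not discrete.
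\end{proof}

\section{Normal spaces in Souslin extensions}\label{s:S}

By a {\em coherent Souslin tree} we mean a Souslin tree $S\subset\w^{<\w_1}$, ordered by inclusion, such that
\begin{itemize}
\item $S$ is closed under taking initial segments and under changing finitely many values;
\item any two nodes of the same height differ in only finitely many places.
\end{itemize}
The height of a node $t$ is its domain $\hgt(t)$. When forcing with $S$, longer nodes are stronger conditions. We omit checks in the names of ground model objects.

For a coherent Souslin tree $S$, the axiom $\PFA^+(S)$ is the following statement.
\begin{quote}
Let $\IP$ be a proper poset forcing that $S$ remains Souslin, and let $\dot E$ be a $\IP$-name for a stationary subset of $\w_1$. For any $\w_1$ dense subsets of $\IP$ there is a filter $\HH\subset\IP$ which meets all of them and for which the set $\{\delta<\w_1:\exists p\in\HH\;(p\Vdash\delta\in\dot E)\}$ is stationary.
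\end{quote}
The assumption $\PFA^+(S)[S]$ means that the universe has the form $V[G]$, where $V$ satisfies $\PFA^+(S)$ and $G\subset S$ is generic over $V$.

If there is a supercompact cardinal, then some forcing extension contains a coherent Souslin tree $S$ for which $\PFA^+(S)$ holds. One first adds $S$ and then performs Baumgartner's iteration for $\PFA^+$, using only posets that keep $S$ Souslin. By a theorem of Miyamoto \cite{Miy}, the iteration also keeps $S$ Souslin. See \cite{LT2}, where the stronger version with $\w_1$ names is used.

We need the following standard properties of a Souslin tree $S\in V$. Here $G\subset S$ is generic over $V$, and $M\in V$ is a countable elementary submodel of $H(\theta)$ containing $S$, for a large regular cardinal $\theta$.
\begin{enumerate}
\item[(S1)] Every countable subset of $V$ in $V[G]$ belongs to $V$. If a node $s$ forces that $\dot C$ is a club in $\w_1$, then there is a club $C\in V$ such that $s\Vdash C\subset\dot C$.
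\item[(S2)] Every dense open subset of $S$ contains all nodes of sufficiently large height. Hence every cofinal branch of $S$ is generic over $V$, and every node of height $\ge M\cap\w_1$ lies in all dense open subsets of $S$ that belong to $M$.
\item[(S3)] $M[G]\prec H(\theta)^{V[G]}$ and $M[G]\cap V=M$.
\end{enumerate}

The next lemma is a form of the theorem of Larson and Tall \cite{LT1} on collectionwise Hausdorffness in Souslin extensions; compare also \cite{MHD}. We prove the version that we need.

\begin{lemma}\label{l:sep} Let $S$ be a coherent Souslin tree and let $G\subset S$ be generic over $V$. In $V[G]$, no normal space contains an inseparable family of closed sets having countable neighborhood bases.
\end{lemma}

\begin{proof} Work in $V[G]$. Let $E\subset\w_1$ be stationary, let $(K_\xi)_{\xi\in E}$ be a discrete family of closed sets in a normal space, and let $(W_{\xi,k})_{k\in\w}$ be a decreasing base of open neighborhoods of $K_\xi$. For $\xi\in E$ consider the countable set
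$$R_\xi=\{(k,\eta,l)\in\w\times(E\cap\xi)\times\w:W_{\xi,k}\cap W_{\eta,l}\ne\emptyset\},$$
and put $R_\xi=\emptyset$ for $\xi\in\w_1\setminus E$. For functions $c:\w_1\to2$ and $f:\w_1\to\w$ let
$$\Phi_\xi(c,f)=\begin{cases}1&\mbox{if $\forall k\in\w\;\exists\eta<\xi\;\big(c(\eta)=0$ and $(k,\eta,f(\eta))\in R_\xi\big)$};\\
0&\mbox{otherwise}.\end{cases}$$
This value depends only on $R_\xi$, $c\res\xi$ and $f\res\xi$.

Fix names for $E$ and $(R_\xi)_{\xi<\w_1}$. By (S2), there is a function $h:\w_1\to\w_1$ in $V$ such that $h(\xi)>\xi$ and every node of height $h(\xi)$ decides the set $\dot R_\xi$ and the statement $\xi\in\dot E$. Let $g=\bigcup G$ and define $c(\xi)=\min\{1,g(h(\xi))\}$. By normality, the closed sets $\bigcup\{K_\xi:c(\xi)=0\}$ and $\bigcup\{K_\xi:c(\xi)=1\}$ have disjoint neighborhoods. So there is $f:\w_1\to\w$ such that
\begin{equation}\label{eq:f}
W_{\xi,f(\xi)}\cap W_{\eta,f(\eta)}=\emptyset\quad\mbox{for all $\xi,\eta\in E$ with $c(\xi)\ne c(\eta)$}.
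\end{equation}

We claim that the set $E'=\{\xi\in E:c(\xi)=\Phi_\xi(c,f)\}$ is stationary. Let $\dot f$ be a name for $f$, and let $\dot c$ and $\dot E'$ be the names given by the definitions of $c$ and $E'$. By (S2), there is a club $C\in V$ such that for each $\xi\in C$ all nodes of height $\xi$ decide $\dot c\res\xi$ and $\dot f\res\xi$. If the claim fails, then by (S1) there are $s\in G$ and a club $C'\subset C$ in $V$ such that $s$ forces that $\dot E$ is stationary and $\dot E'\cap C'=\emptyset$. Choose $\xi\in C'$ above $\hgt(s)$ and a node $t\supset s$ forcing $\xi\in\dot E$. By the choice of $h$, we can assume that $\hgt(t)=h(\xi)$. Then $t$ decides the value $e\in2$ of $\Phi_\xi(\dot c,\dot f)$. The node $t^\frown e\in S$ forces $\dot c(\xi)=e$, and hence $\xi\in\dot E'\cap C'$. This contradiction proves the claim.

Take $\xi\in E'$. The equality $c(\xi)=\Phi_\xi(c,f)=1$ would contradict (\ref{eq:f}), so $c(\xi)=\Phi_\xi(c,f)=0$. Thus $c$ vanishes on $E'$, and for each $\xi\in E'$ there is $k_\xi\ge f(\xi)$ such that $W_{\xi,k_\xi}$ misses $W_{\eta,f(\eta)}$ for all $\eta\in E'\cap\xi$. It follows that the sets $W_{\xi,k_\xi}$, $\xi\in E'$, are pairwise disjoint. By normality, there is an open set $O$ with
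$$\bigcup_{\xi\in E'}K_\xi\subset O\subset\overline O\subset\bigcup_{\xi\in E'}W_{\xi,k_\xi}.$$
The family $(O\cap W_{\xi,k_\xi})_{\xi\in E'}$ is discrete, so $(K_\xi)_{\xi\in E'}$ is strongly discrete.
\end{proof}

\section{A dichotomy for $\alpha_2$-ideals on stationary sets}\label{s:SD}

In this section we prove Theorem~\ref{t:SD}. We work in a model $V$ of $\PFA^+(S)$. The set $Z$ in $\SD$ can be replaced by its cardinality. So fix an uncountable cardinal $\lambda$ and put $L=[\lambda]^{\le\w}$. By (S1), forcing with $S$ changes neither $L$ nor $[L]^{\le\w}$. Fix also $S$-names $\dot\E$, $\dot\I$ and a node $s_0\in S$ forcing the statement
\begin{itemize}
\item[$(*)$] $\dot\E\subset L$ is stationary, $\dot\I$ is an $\alpha_2$-ideal on $\dot\E$, and every stationary subfamily of $\dot\E$ has an infinite subset in $\dot\I$.
\end{itemize}
By a density argument, it suffices to find a node $s\supset s_0$ forcing condition (ii) for $\dot\E$ and $\dot\I$.

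Let $\theta$ be a large regular cardinal such that $S$, $\dot\E$, $\dot\I$ and the power set of $L$ belong to $H(\theta)$. By a {\em model} we now mean a countable elementary submodel of $H(\theta)$ containing $S,s_0,\lambda,\dot\E,\dot\I$.

\begin{definition} A {\em passive block} is a model. An {\em active block} is a triple $(M,t,D)$, where $M$ is a model, $t\in S$, $D\in[L]^{\le\w}$, and
\begin{enumerate}
\item[(B1)] $s_0\subset t$ and $\hgt(t)\ge M\cap\w_1$;
\item[(B2)] $t$ forces that $M\cap\lambda\in\dot\E$ and $D\in\dot\I$;
\item[(B3)] if $A\in M$ is infinite and $t\Vdash A\in\dot\I$, then $A\cap D$ is infinite.
\end{enumerate}
\end{definition}

For a block $b$ we denote its model by $M_b$ and put $\delta_b=M_b\cap\w_1$ and $a_b=M_b\cap\lambda$. If $b$ is active, we write $b=(M_b,t_b,D_b)$. For two blocks let $b\lhd c$ mean that $b\in M_c$. In this case $M_b\subset M_c$ and $\delta_b<\delta_c$, so $\lhd$ is a strict partial order.

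Let $\IP$ be the set of all finite $\lhd$-chains of blocks. For $p,q\in\IP$ we put $q\le p$ if $q\supset p$ and
\begin{equation}\label{eq:order}
a_b\in D_c\quad\mbox{for all active blocks $b\in q\setminus p$ and $c\in p$ such that $b\lhd c$ and $t_b\subset t_c$}.
\end{equation}
This relation is transitive. If $p\in\IP$ and $b$ is a block with $p\in M_b$, then $p\cup\{b\}\in\IP$ and $p\cup\{b\}\le p$.

\begin{lemma}\label{l:block} If $M$ is a model and some $t\supset s_0$ forces $M\cap\lambda\in\dot\E$, then there is an active block with model $M$.
\end{lemma}

\begin{proof} We can assume that $\hgt(t)\ge M\cap\w_1$. By (S2), $t$ decides the statement $A\in\dot\I$ for each $A\in M$. So the countable family $\mathcal A$ of infinite sets $A\in M$ with $t\Vdash A\in\dot\I$ does not change when $t$ is extended. By $(*)$ and (S1), there are $t'\supset t$ and $D\in[L]^{\le\w}$ such that $t'\Vdash D\in\dot\I$ and $D\cap A$ is infinite for all $A\in\mathcal A$. Then $(M,t',D)$ is an active block.
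\end{proof}

Fix a regular cardinal $\chi$ such that the power set of $H(\theta)$ belongs to $H(\chi)$. A countable $N\prec H(\chi)$ will be called {\em suitable} if it contains $S,s_0,\lambda,\dot\E,\dot\I,\theta,\IP$. In this case $N\cap H(\theta)$ is a model. The next lemma is the main step of the proof.

\begin{lemma}\label{l:generic} Let $N$ be suitable and let $q_0\in\IP$ contain a block with model $M=N\cap H(\theta)$. Then the condition $(q_0,\emptyset)$ is $(N,\IP\times S)$-generic.
\end{lemma}

\begin{proof} Let $\OO\in N$ be a dense open subset of $\IP\times S$, and let $(q,s)$ extend $(q_0,\emptyset)$. We must find an element of $\OO\cap N$ compatible with $(q,s)$. Put $\delta=M\cap\w_1$. Extending $(q,s)$, we can assume that $(q,s)\in\OO$ and $\hgt(s)\ge\delta$.

Let $p=q\cap M$, and list $q\setminus p$ as $b_0\lhd\dots\lhd b_{n-1}$. Write $M_i$ and $a_i$ for $M_{b_i}$ and $a_{b_i}$; thus $M_0=M$. Let $J$ be the set of $i<n$ for which $b_i$ is active, and for $i\in J$ write $b_i=(M_i,t_i,D_i)$ and $u_i=t_i\res\delta$. By the coherence of $S$, there is $\gamma<\delta$ such that all the nodes $u_i$, $i\in J$, agree with $s$ on the interval $[\gamma,\delta)$. Put $w_i=t_i\res\gamma$. Then $w_i\in M$, and
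\begin{equation}\label{eq:w}
w_i=w_j\ \Leftrightarrow\ u_i=u_j\quad\mbox{for $i,j\in J$}.
\end{equation}

The existence of an element of $\OO\cap N$ compatible with $(q,s)$ is absolute. So we may look for it in $V[G]$, where $G\subset S$ is generic over $V$ and $s\in G$.
\smallskip

{\em Step 1: shifted branches.} Let $g=\bigcup G$. For $i\in J$ let $G_i$ be the set of proper initial segments of the function $w_i\cup g\res[\gamma,\w_1)$. This function differs from $g$ in finitely many places. Hence $G_i$ is a cofinal branch of $S$, it is generic over $V$ by (S2), and $V[G_i]=V[G]$. Moreover, $s_0\subset u_i\in G_i$. Therefore the interpretations $\E_i$ and $\I_i$ of $\dot\E$ and $\dot\I$ by $G_i$ satisfy $(*)$ in $V[G]$. The objects $G_i,\E_i,\I_i$ belong to $M[G]$. Put
$$J^*=\{i\in J:t_i\in G_i\}=\{i_0<\dots<i_{m-1}\}.$$

Let $R$ be the set of all $r\in\IP$ that consist of the initial segment $p$ followed by $n$ blocks $b^r_0\lhd\dots\lhd b^r_{n-1}$, and satisfy the following conditions:
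\begin{itemize}
\item[(a)] $b^r_i$ is active if and only if $i\in J$;
\item[(b)] for $i\in J$, the node $t^r_i$ of $b^r_i$ extends $w_i$, and $t^r_i\in G_i$ if and only if $i\in J^*$;
\item[(c)] $(r,s')\in\OO$ for some $s'\in G$.
\end{itemize}
Then $q\in R$ and $R\in N[G]$. Write $a^r_i=a_{b^r_i}$ and consider the set
$$T_m=\{(a^r_{i_0},\dots,a^r_{i_{m-1}}):r\in R\}\subset L^m.$$
It has a name $\dot T\in N$. The name $\{(\check x,t):x\in L^m,\ t\Vdash x\in\dot T\}$ lies in $N\cap H(\theta)$, so $T_m\in M[G]$.
\smallskip

{\em Step 2: a tree with stationary branching.} By downward recursion on $k<m$ define
$$Y_k(x)=\{a\in\E_{i_k}:x^\frown a\in T_{k+1}\}\ \mbox{ for $x\in L^k$},\qquad T_k=\{x\in L^k:Y_k(x)\mbox{ is stationary}\}.$$
All the sets $T_k$ belong to $M[G]$. We claim that $(a_{i_0},\dots,a_{i_{k-1}})\in T_k$ for every $k\le m$. For $k=m$ this holds because $q\in R$. Assume it for $k+1$, and put $x=(a_{i_0},\dots,a_{i_{k-1}})$ and $i=i_k$. Since $x\in M_i$ and $M\subset M_i$, the set $Y_k(x)$ belongs to $M_i[G]$. Since $t_i\in G_i$, condition (B2) gives $a_i\in\E_i$. Hence, by (S3),
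$$M_i[G]\cap\lambda=a_i\in Y_k(x).$$
The set $M_i[G]\cap\lambda$ is $F$-closed for every function $F:[\lambda]^{<\w}\to L$ in $M_i[G]$. By elementarity, $Y_k(x)$ is stationary, which proves the claim. In particular, the empty sequence belongs to $T_0$.
\smallskip

{\em Step 3: choosing a branch of the tree.} We recursively choose $x_0,\dots,x_{m-1}\in M$ so that for each $k<m$ we have $(x_0,\dots,x_k)\in T_{k+1}$ and
\begin{equation}\label{eq:x}
x_k\in D_j\quad\mbox{for all $j\in J$ with $u_j=u_{i_k}$}.
\end{equation}
Suppose that $x=(x_0,\dots,x_{k-1})\in T_k\cap M$ has been chosen, and put $i=i_k$. The set $Y_k(x)\in M[G]$ is a stationary subfamily of $\E_i$. By $(*)$ and elementarity, it has an infinite subset $A\in\I_i\cap M[G]$. By (S1) and (S3), $A\in M$, and hence $A\subset M$. By (S2), the node $u_i$ decides the statement $A\in\dot\I$. Since $u_i\in G_i$, it forces this statement.

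Let $j_1<\dots<j_l$ be all the indices $j\in J$ with $u_j=u_i$. Put $A_0=A$ and $A_e=A_{e-1}\cap D_{j_e}$ for $1\le e\le l$. The model $M_{j_e}$ contains $A$ and the blocks $b_{j_1},\dots,b_{j_{e-1}}$, so it contains $A_{e-1}$. The node $t_{j_e}$ extends $u_i$, so it forces that the subset $A_{e-1}$ of $A$ belongs to $\dot\I$. By (B3), if $A_{e-1}$ is infinite, then so is $A_e$. Thus $A_l$ is infinite, and any of its elements can be taken as $x_k$.
\smallskip

{\em Step 4: amalgamation.} We have $(x_0,\dots,x_{m-1})\in T_m\cap N$. By the elementarity of $N[G]$, there are $r\in R$ and $s'\in G$, both in $N[G]$, such that $(r,s')\in\OO$ and $a^r_{i_k}=x_k$ for all $k<m$. By (S3), $(r,s')\in N$. Since $s,s'\in G$ and $\hgt(s')<\delta$, we get $s'\subset s$.

The finite set $r$ is contained in $M$, so all its blocks $\lhd$-precede $b_0$. Hence $r\cup q\in\IP$ and $r\cup q\le r$. To prove that $r\cup q\le q$, we check (\ref{eq:order}). Let $b\in r\setminus q$ and $c\in q$ be active blocks with $b\lhd c$ and $t_b\subset t_c$. As $p$ is an initial segment of $r$, we have $b=b^r_i$ and $c=b_j$ for some $i,j\in J$. From $w_i\subset t^r_i\subset t_j$ we get $w_i=w_j$, and so $u_i=u_j$ by (\ref{eq:w}). The node $t^r_i\in M$ has height less than $\delta$, whence $t^r_i\subset u_j=u_i\in G_i$. By (b), $i=i_k$ for some $k<m$. Now (\ref{eq:x}) gives $a_b=x_k\in D_j=D_c$.

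Therefore $(r\cup q,s)$ is a common extension of $(q,s)$ and $(r,s')\in\OO\cap N$.
\end{proof}

\begin{lemma}\label{l:proper} The poset $\IP$ is proper and forces that $S$ remains Souslin.
\end{lemma}

\begin{proof} Let $N$ be suitable and $p\in\IP\cap N$. Adding the passive block $N\cap H(\theta)$ to $p$, we get a condition $q\le p$. By Lemma~\ref{l:generic}, $(q,\emptyset)$ is $(N,\IP\times S)$-generic. In particular, $q$ is $(N,\IP)$-generic. So $\IP$ is proper.

Suppose that $p$ forces that $\dot A$ is an uncountable maximal antichain in $S$. Take a suitable $N$ containing $p$ and $\dot A$, let $q$ be as above, and put $\delta=N\cap\w_1$. Let $\OO\in N$ be the dense open set of pairs $(r,t)$ such that either $r$ is incompatible with $p$, or $r\Vdash t'\in\dot A$ for some $t'\subset t$. For any $q'\le q$ and any node $s$ of height $\delta$, some $(r,t)\in\OO\cap N$ is compatible with $(q',s)$. Then $t\subset s$, and a common extension of $r$ and $q'$ forces that $s$ properly extends an element of $\dot A$. Hence $q$ forces that every node of height $\delta$ properly extends an element of $\dot A$, and so that $\dot A$ is countable. This is a contradiction.
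\end{proof}

A block $b$ of a $\lhd$-chain $B$ will be called a {\em limit block} of $B$ if $a_b=\bigcup\{a_c:c\in B,\ c\lhd b\}$. Let $\dot B$ be the $\IP$-name for the union of the generic filter, and let $\dot E$ be a $\IP$-name for the set
$$\{\delta_b:\mbox{$b$ is an active limit block of $\dot B$}\}.$$

\begin{lemma}\label{l:name} The poset $\IP$ forces that $\dot E$ is stationary in $\w_1$.
\end{lemma}

\begin{proof} Let $p\in\IP$, and let $\dot C$ be a $\IP$-name for a club in $\w_1$. By $(*)$, the family
$$\E^*=\{a\in L:\mbox{some $t\supset s_0$ forces $a\in\dot\E$}\}$$
is stationary in $V$. So there is a suitable $N$ with $p,\dot C\in N$ and $N\cap\lambda\in\E^*$. By Lemma~\ref{l:block}, there is an active block $b$ with model $N\cap H(\theta)$. By Lemma~\ref{l:generic}, the condition $q=p\cup\{b\}\le p$ is $(N,\IP)$-generic, so it forces $\delta_b\in\dot C$.

For each $\xi\in a_b$, the conditions containing a block $c$ with $\xi\in a_c$ form a dense set that belongs to $N$. The condition $q$ forces that the generic filter meets this set inside $N$, and all blocks in $N$ precede $b$. Thus $q$ forces that $b$ is a limit block of $\dot B$, and hence that $\delta_b\in\dot E\cap\dot C$.
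\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:SD}] For each block $b$ fix an enumeration $a_b=\{\xi_{b,k}:k\in\w\}$. For $\delta<\w_1$ and $k\in\w$ let $\OO_{\delta,k}$ be the set of conditions $p\in\IP$ such that
\begin{itemize}
\item either $p\Vdash\delta\notin\dot E$,
\item or $p$ contains an active block $b$ with $\delta_b=\delta$ and a block $c\lhd b$ with $\xi_{b,k}\in a_c$.
\end{itemize}
By the definition of $\dot E$, these sets are dense. By $\PFA^+(S)$ and Lemmas~\ref{l:proper} and \ref{l:name}, there is a filter $\HH\subset\IP$ meeting all of them, such that the set
$$E=\{\delta<\w_1:\exists p\in\HH\;(p\Vdash\delta\in\dot E)\}$$
is stationary. The union $B=\bigcup\HH$ is a $\lhd$-chain, so the map $b\mapsto\delta_b$ is strictly increasing on $B$. Hence the sets
$$a_\xi=\bigcup\{a_c:c\in B,\ \delta_c<\xi\},\quad\xi<\w_1,$$
form a continuous chain in $L$. For $\delta\in E$, no condition in $\HH$ forces $\delta\notin\dot E$. Since $\HH$ meets all $\OO_{\delta,k}$, there is a unique block $b(\delta)\in B$ with $\delta_{b(\delta)}=\delta$, this block is active, and $a_{b(\delta)}=a_\delta$. In particular, $a_\delta\cap\w_1=\delta$, so the sets $a_\delta$, $\delta\in E$, are distinct.

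For a generic branch $G\subset S$ put $E_G=\{\delta\in E:t_{b(\delta)}\in G\}$. Some node $s\supset s_0$ forces that this set is stationary. Otherwise, by (S1), $s_0$ would force that it misses a fixed club $C\in V$. But for $\delta\in E\cap C$ the node $t_{b(\delta)}\supset s_0$ forces the opposite.

Let $G$ be a generic branch containing $s$. We check that $(a_\xi)_{\xi<\w_1}$ and $E_G$ witness (ii) for the interpretations $\E$ and $\I$ of $\dot\E$ and $\dot\I$. By (B2), $a_\delta\in\E$ and $D_{b(\delta)}\in\I$ for all $\delta\in E_G$. Fix $\delta\in E_G$ and a condition $p\in\HH$ containing $b(\delta)$. Suppose that $\eta\in E_G\cap\delta$ and $b(\eta)\notin p$. Then some $q\le p$ in $\HH$ contains $b(\eta)$. We have $b(\eta)\lhd b(\delta)$. Also $t_{b(\eta)}\subset t_{b(\delta)}$, because both nodes lie in $G$ and $\hgt(t_{b(\eta)})<\delta\le\hgt(t_{b(\delta)})$. By (\ref{eq:order}), $a_\eta\in D_{b(\delta)}$.

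So all but finitely many elements of $\{a_\eta:\eta\in E_G\cap\delta\}$ lie in $D_{b(\delta)}$, and this set belongs to $\I$. Since $E_G$ is unbounded in $\w_1$, every countable subset of $\{a_\eta:\eta\in E_G\}$ belongs to $\I$.
\end{proof}

We close this section by showing that $\SD$ extends the $P$-ideal dichotomy to all $\alpha_2$-ideals.

\begin{proposition}\label{p:PID} Assume $\SD$, and let $\J$ be an $\alpha_2$-ideal on a set $\Gamma$. Then either $\Gamma$ is a countable union of sets orthogonal to $\J$, or there is an uncountable set $Y\subset\Gamma$ with $[Y]^{\le\w}\subset\J$.
\end{proposition}

\begin{proof} Let $Z$ be the family of all subsets of $\Gamma$ orthogonal to $\J$, and suppose that the first alternative fails. Then $Z$ is uncountable, and for each $a\in\E=[Z]^{\le\w}$ we can choose $\varphi(a)\in\Gamma\setminus\bigcup a$. Let $\I$ be the ideal of countable sets $A\subset\E$ such that $\varphi\res A$ is finite-to-one and $\varphi[A]\in\J$.

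Given infinite sets $A_n\in\I$, take $D\in\J$ having infinite intersection with every $\varphi[A_n]$. Recursively choose infinitely many elements from each $A_n$ so that all chosen elements have distinct $\varphi$-images lying in $D$. They form a member of $\I$, so $\I$ is an $\alpha_2$-ideal.

If $\E'\subset\E$ is stationary, then $\varphi[\E']\notin Z$. Indeed, otherwise $\varphi[\E']\in a$ for some $a\in\E'$, and then $\varphi(a)\in\bigcup a$. So $\varphi[\E']$ contains an infinite member of $\J$, and $\E'$ contains an infinite member of $\I$. By $\SD$, condition (ii) holds. The map $\xi\mapsto\varphi(a_\xi)$ is finite-to-one on $E$, and its image $Y$ is as required.
\end{proof}

\section{Function spaces $C_k(X)$ over normal $q$-spaces}\label{s:final}

Now we can prove the topological results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}] The implication $(1)\Ra(2)$ holds for all Tychonoff spaces by \cite[Theorem 2.1]{GMa}.
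\smallskip

$(2)\Ra(3)$ By Lemma~\ref{l:q}, $X$ is locally compact. Suppose that $X$ is not paracompact. By Theorem~\ref{t:SD} and Proposition~\ref{p:insep}(1), $X$ contains an inseparable family of compact $G_\delta$-sets. In a locally compact space, compact $G_\delta$-sets have countable neighborhood bases. Since $X$ is normal, this contradicts Lemma~\ref{l:sep}.
\smallskip

$(3)\Ra(4)$ A paracompact locally compact space is a topological sum $\bigoplus_{i\in I}X_i$ of $\sigma$-compact locally compact spaces \cite[5.1.27]{Eng}. Each space $C_k(X_i)$ is completely metrizable, and $C_k(X)$ is homeomorphic to $\prod_{i\in I}C_k(X_i)$.
\smallskip

$(4)\Ra(5)\Ra(1)$ Completely metrizable spaces are Choquet, products of Choquet spaces are Choquet \cite{White}, and Choquet spaces are Baire.
\end{proof}

Only the implication $(2)\Ra(3)$ used the set-theoretic assumption. In particular, paracompact locally compact spaces have $\MOP$ in $\ZFC$.

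\begin{proof}[Proof of Theorem~\ref{t:more}] 1. A paracompact locally compact space is collectionwise normal, which gives (a). It has $\MOP$, which gives (b) by Lemma~\ref{l:diag}. Conversely, if $X$ satisfies (b) and is not paracompact, then (a) fails by Proposition~\ref{p:insep}(2).
\smallskip

2. The space $X$ has $\MOP$ by \cite[Theorem 2.1]{GMa}. Apply Lemmas~\ref{l:diag} and \ref{l:ideal} to the family of singletons. They show that the countable closed discrete subsets of $X$ form an $\alpha_2$-ideal $\J$, and that every set orthogonal to $\J$ has compact closure. If $X$ is not $\sigma$-compact, then Proposition~\ref{p:PID} gives an uncountable set $Y\subset X$ with $[Y]^{\le\w}\subset\J$. This set has finite intersection with each compact set. As $X$ is a $k$-space, all subsets of $Y$ are closed. So $Y$ is closed and discrete, contrary to the assumption.
\end{proof}

The ladder system spaces of \cite{GMa} show that normality cannot be omitted from Theorem~\ref{t:main}. The following standard example shows that, without the $q$-space property, $\MOP$ does not imply paracompactness even for normal spaces.

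\begin{example} Let $X$ be the subspace of $\w_2$ consisting of the ordinals of cofinality $\w_1$. It is normal, being a subspace of a linearly ordered space, and it is not paracompact, being stationary in $\w_2$. Countable subsets of $X$ are closed and discrete, so compact subsets are finite and $C_k(X)$ is a subspace of $\IR^X$. By the Tietze Theorem, $C_k(X)$ meets every non-empty $G_\delta$-set of the Baire space $\IR^X$. Hence $C_k(X)$ is Baire and $X$ has $\MOP$.
\end{example}

\begin{problem} What is the exact consistency strength of the statement in Corollary~\ref{c:main}?
\end{problem}

\end{document}
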